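\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\imm}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Quartics of rank $2n+1$]{Identifiability of quartics of rank $2n+1$ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N07, 14N05, 15A69}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Angelini, Chiantini and Vannieuwenhoven: if a quartic in $n+1$ variables has a minimal decomposition given by $2n+1$ points in linear general position, then any other decomposition of length at most $2n+1$ has the same length, and the two lie on a common rational normal curve. The proof uses only elementary facts about ranks of matrices. In particular, it needs no Hilbert functions, Cayley--Bacharach theory, Kruskal's criterion or Castelnuovo's Lemma. Its main point is that the condition for a combination of the squares of the given points to have rank one is linear in the reciprocals of the coefficients. This parametrizes the curve explicitly.
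\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the analysis, carried out in \cite{ACV}, of the first case in which Kruskal's criterion fails to decide the identifiability of a quartic. A symmetric tensor is called \emph{identifiable} when its shortest expression as a sum of symmetric tensors of rank one is unique.

For $T\in S^4\C^{n+1}$, Kruskal's criterion \cite{Kruskal}, in the reshaped form of \cite{COV}, covers decompositions of length at most $2n$. Length $2n+1$ was treated for $n=3$ in \cite[Proposition 6.3]{COV}, and for all $n$ by Angelini, Chiantini and Vannieuwenhoven. They proved that if $A\subset\Pj^n$ is a minimal decomposition of $T$ consisting of $2n+1$ points in linear general position, then any other decomposition $B$ with at most $2n+1$ points has exactly $2n+1$, and $A\cup B$ lies on a rational normal curve \cite[Theorems 6.2 and 6.3]{ACV}. This is Theorem \ref{thm:main} below. Later work has dealt with sets in which only $2n$ points are in linear general position \cite{Ballico}, with higher ranks in five variables \cite{AC}, and with the computation of decompositions of generic quartics \cite{SLK}.

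The proof in \cite{ACV} has three stages. The first shows that $A\cup B$ imposes only $2n+1$ conditions on quadrics. It extends an inequality of Geramita, Kreuzer and Robbiano \cite{GKR} for Cayley--Bacharach sets, and uses Kruskal's criterion when $A$ and $B$ meet. The second stage \cite[Lemma 5.4]{ACV} propagates linear general position from $A$ to $2n+3$ points. The third applies Castelnuovo's Lemma \cite[p.~531]{GH}, which supplies the curve.

We know of no second proof in print, but the first stage can be shortened by a known device. The catalecticant method of Sylvester \cite[\S 5.4]{IK} forces $B$ into the base locus of the quadrics through $A$. Angelini, Bocci and Chiantini \cite{ABC} developed this use of the method, for loci of positive dimension, under the name of \emph{confinement}. The shortest proof that we can assemble from the literature thus consists of confinement, the second stage above, and a proof of Castelnuovo's Lemma, such as those in \cite{GH}, \cite[\S 4]{BP} or, in the language of codes, \cite[\S 4]{MZ}.

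We keep the confinement step and dispense with the other two. Let $a_1,\dots,a_{2n+1}$ represent the points of $A$. The remaining points of the base locus correspond to the matrices of rank one of the form
\[
\frac{a_1a_1^\tr}{u_1}+\dots+\frac{a_{2n+1}a_{2n+1}^\tr}{u_{2n+1}}.
\]
By computing the kernel of this matrix, one sees that having rank one is a \emph{linear} condition on $u$. Two extra base points therefore give a whole line of solutions $u$, and as $u$ moves along this line the column space of the matrix traces out a rational normal curve. We never have to study the position of the points of $B$, nor to use the existence or uniqueness of a rational normal curve through $n+3$ points.

This argument has classical roots. The kernel computation is a matrix form of the link between self-associated sets and the Gale transform; see Coble \cite{Coble} and Eisenbud and Popescu \cite{EP}. For instance, the Gale transform of seven general points of $\Pj^3$ is their projection from the eighth base point of the quadrics through them. It is also classical that inverting coordinates turns lines into rational normal curves, and Landsberg \cite{Landsberg} applied this to self-associated sets to obtain variants of Castelnuovo's Lemma. The space of solutions $u$ is what coding theorists call a conductor; see, e.g., \cite[Definition 2.7]{Inverse}. Our contribution is to use this space to parametrize the base locus directly.

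The paper is organized as follows. Section \ref{sec:prelim} contains the notation and a rank estimate. The confinement step is proved in section \ref{sec:cat}, and the curve is constructed in section \ref{sec:curve}. In section \ref{sec:appl} we deduce the theorem. We then recover its converse and the identifiability test of \cite{ACV}, neither of which is needed for the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $n\geq1$. For a column vector $x\in\C^{n+1}$ we write $x^d=x^{\otimes d}\in S^d\C^{n+1}$. Thus $x^2$ is the symmetric matrix $xx^\tr$, and $x^4=x^2\otimes x^2$. Every complex symmetric matrix of rank one has the form $x^2$, and the point $[x]\in\Pj^n$ is its column space. The cardinality of a finite set $A$ is denoted by $\ell(A)$.

\begin{definition}
A finite set $A\subset\Pj^n$ \emph{computes} $T\in S^4\C^{n+1}$ if $T$ is a linear combination of the tensors $a^4$ with $[a]\in A$. It is \emph{minimal} if, in addition, no proper subset computes $T$. It is in \emph{linear general position} (LGP) if each of its subsets with at most $n+1$ elements is linearly independent.
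\end{definition}

A \emph{rational normal curve} is the image of a map $\Pj^1\to\Pj^n$ whose coordinates form a basis of the binary forms of degree $n$.

From now on $r=2n+1$, and $A=\{[a_1],\dots,[a_r]\}\subset\Pj^n$ is a set of $r$ points in LGP. We let $M$ be the $(n+1)\times r$ matrix with columns $a_i$, and put
\[
X=\{[x]\in\Pj^n : x^2\in\langle a_1^2,\dots,a_r^2\rangle\}.
\]
This is the base locus of the quadrics through $A$, so it is a closed set containing $A$.

\subsection{The rank of a sum of squares}

\begin{lemma}\label{lem:rank}
The matrices $a_1^2,\dots,a_r^2$ are linearly independent. If $\sum c_ia_i^2$ has rank one, then either exactly one $c_i$ is non-zero, or all of them are.
\end{lemma}

\begin{proof}
Suppose that exactly $s\geq1$ of the $c_i$ are non-zero. Then $\sum c_ia_i^2=N\cdot DN^\tr$, where $N$ consists of $s$ columns of $M$ and $D$ is an invertible diagonal matrix. By LGP both factors have rank $\min\{s,n+1\}$, so Sylvester's rank inequality gives
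\[
\rank\sum c_ia_i^2\ \geq\ 2\min\{s,n+1\}-s\ =\ \min\{s,\,2n+2-s\}.
\]
The right-hand side is positive, and it equals $1$ only for $s=1$ and $s=2n+1$.
\end{proof}

\section{The catalecticant method for quartics}\label{sec:cat}

We need the confinement argument of \cite{IK,ABC} in the following form.

\begin{proposition}\label{prop:cat}
Assume that $A$ computes $T$ and is minimal. If $B\neq A$ computes $T$ and $\ell(B)\leq r$, then $\ell(B)=r$, $B\subset X$, and $\ell(B\setminus A)\geq2$.
\end{proposition}

\begin{proof}
Write $T=\sum_i w_ia_i^4=\sum_j\beta_jb_j^4$, where the $[b_j]$ are the points of $B$. By minimality every $w_i$ is non-zero. By Lemma \ref{lem:rank} there are linear functionals $\varphi_i$ on $S^2\C^{n+1}$ with $\varphi_i(a_k^2)=\delta_{ik}$. Applying $\varphi_i\otimes\mathrm{id}$ to $T$, we obtain
\begin{equation}\label{eq:contract}
w_ia_i^2=\sum_j\beta_j\varphi_i(b_j^2)\,b_j^2 .
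\end{equation}
So the span of the $b_j^2$ contains the $r$ independent matrices $a_i^2$. Hence $\ell(B)=r$ and the two spans coincide, which gives $B\subset X$.

Now choose $[a_i]\notin B$. The points of $A\cap B$ contribute zero to the sum in \eqref{eq:contract}. Since $a_i^2$ is not a multiple of any single $b_j^2$, at least two points of $B\setminus A$ must contribute.
\end{proof}

\section{Reciprocal coefficients and the rational normal curve}\label{sec:curve}

Consider the subspaces $K=\ker M$ and $R=\imm M^\tr$ of $\C^r$, of dimensions $n$ and $n+1$. For $u\in\C^r$ let $D_u$ be the diagonal matrix with entries $u_1,\dots,u_r$, and set
\[
L=\{u\in\C^r : D_uK\subset R\}.
\]
This is a linear subspace of $\C^r$.

\begin{lemma}\label{lem:key}
Let $u\in\C^r$ have no zero coordinate. The matrix $S(u)=\sum_i a_i^2/u_i$ has rank one if and only if $u\in L$.
\end{lemma}

\begin{proof}
Since $S(u)=MD_u^{-1}M^\tr$, the injective map $M^\tr$ sends $\ker S(u)$ onto $R\cap D_uK$. As $\dim D_uK=n$, the kernel has dimension $n$ exactly when $D_uK\subset R$.
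\end{proof}

By Lemma \ref{lem:rank}, a point $[x]$ lies in $X\setminus A$ if and only if $x^2=\sum c_ia_i^2$ with all $c_i\neq0$. Lemma \ref{lem:key} therefore says that
\begin{equation}\label{eq:X}
X\setminus A=\{\imm S(u) : u\in L,\ u_1\cdots u_r\neq0\}.
\end{equation}

\begin{lemma}\label{lem:zeros}
A non-zero vector $u\in L$ has at most one zero coordinate.
\end{lemma}

\begin{proof}
Suppose, after renumbering, that $u_1=u_2=0$ and $u_3\neq0$. The vectors $a_1,\dots,a_{n+2}$ satisfy a non-trivial linear relation $k\in K$, and by LGP its support is all of $\{1,\dots,n+2\}$. Then $D_uk$ is a non-zero vector of $R$ with at least $n+1$ zero coordinates. In other words, a non-zero linear form vanishes at $n+1$ points of $A$, contrary to LGP.
\end{proof}

\begin{proposition}\label{prop:curve}
If $\dim L\geq2$, then $X$ is a rational normal curve.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:zeros}, any two coordinates map $L$ injectively to $\C^2$. So $\Pj(L)$ is a line, and $u_1,\dots,u_r$ are pairwise independent linear forms on $L$.

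Choose $h\neq0$ with $a_i^\tr h=0$ for the $n$ indices $i>n+1$. By LGP, the vectors $e_i=(a_i^\tr h)\,a_i$ with $i\leq n+1$ form a basis of $\C^{n+1}$. For $u$ as in \eqref{eq:X}, the image of $S(u)$ is spanned by the non-zero vector
\[
S(u)h=\frac{e_1}{u_1}+\dots+\frac{e_{n+1}}{u_{n+1}}.
\]
After clearing denominators, its coordinates become the binary forms $f_i=u_1\cdots u_{n+1}/u_i$ of degree $n$. At the zero of $u_i$ in $\Pj(L)$, all of these vanish except $f_i$. Hence $f_1,\dots,f_{n+1}$ are linearly independent, and $[u]\mapsto[\sum f_i(u)e_i]$ parametrizes a rational normal curve $\Gamma$ through $[a_1],\dots,[a_{n+1}]$.

By \eqref{eq:X}, $\Gamma$ is the closure of $X\setminus A$. In particular it does not depend on the numbering of $A$, so it passes through every point of $A$. Thus $X=\Gamma$.
\end{proof}

\section{Application to quartics of rank $2n+1$}\label{sec:appl}

The theorem of Angelini, Chiantini and Vannieuwenhoven now follows.

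\begin{theorem}[{\cite[Theorems 6.2 and 6.3]{ACV}}]\label{thm:main}
Let $T\in S^4\C^{n+1}$ be computed by a minimal set $A\subset\Pj^n$ of $2n+1$ points in LGP. If $B\neq A$ computes $T$ and $\ell(B)\leq2n+1$, then $\ell(B)=2n+1$ and $A\cup B$ lies on a rational normal curve.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cat}, $\ell(B)=2n+1$, $A\cup B\subset X$, and $X\setminus A$ has at least two points. Proportional vectors $u$ give the same point in \eqref{eq:X}, so $\dim L\geq2$. By Proposition \ref{prop:curve}, $X$ is a rational normal curve.
\end{proof}

\begin{remark}
The proofs of Lemma \ref{lem:rank} and Proposition \ref{prop:cat} also apply to a set $A$ of $r\leq2n$ points in LGP. The case $s=2n+1$ is then absent, so $X=A$ and no second set $B$ exists. This recovers symmetric identifiability in Kruskal's range for sets in LGP.
\end{remark}

The converse of the theorem \cite[Proposition 6.4]{ACV} belongs to Sylvester's theory of binary forms. We include a proof by the standard residue computation.

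\begin{proposition}\label{prop:converse}
Assume that $A$ computes $T$, is minimal, and lies on a rational normal curve. Then $A$ belongs to a one-parameter family of distinct sets of $2n+1$ points of the curve, each of which computes $T$.
\end{proposition}

\begin{proof}
Choose coordinates and representatives so that the curve is parametrized by $\gamma(t)=(1,t,\dots,t^n)^\tr$ and $a_i=\gamma(t_i)$ with $t_i\in\C$. Write $T=\sum w_ia_i^4$. Let $P=\prod_i(t-t_i)$, and let $Q$ be the polynomial of degree at most $2n$ with $Q(t_i)=1/(w_iP'(t_i))$. The monic polynomial $P_\lambda=P+\lambda Q$ has $2n+1$ distinct roots for $\lambda=0$, hence for all but finitely many $\lambda$. For these values, the sets $A_\lambda=\{[\gamma(s)]:P_\lambda(s)=0\}$ are pairwise distinct, and $A_0=A$.

For such a $\lambda\neq0$, the polynomials $P$ and $P_\lambda$ are coprime. The function $\lambda\gamma(t)^4/(P(t)P_\lambda(t))$ is $O(t^{-2})$ at infinity, so its residues add up to zero. The residue at $t_i$ is $w_ia_i^4$, and the residue at a root $s$ of $P_\lambda$ is a multiple of $\gamma(s)^4$. Hence $A_\lambda$ computes $T$.
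\end{proof}

\begin{corollary}\label{cor:equiv}
Let $T$ and $A$ be as in Theorem \ref{thm:main}. Then $T$ has symmetric rank $2n+1$, and the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is not identifiable;
\item $\dim L\geq2$;
\item $A$ lies on a rational normal curve.
\end{enumerate}
\end{corollary}

\begin{proof}
The rank is given by Proposition \ref{prop:cat}. The proof of Theorem \ref{thm:main} shows that (i) implies (ii) and that (ii) implies (iii). By Proposition \ref{prop:converse}, (iii) implies (i).
\end{proof}

\subsection{The algorithm}
The test of \cite[\S 6.1]{ACV} declares $T$ identifiable when the affine tangent spaces to the Veronese variety at the points $a_i^4$ form a direct sum. Corollary \ref{cor:equiv} justifies it. Indeed, if $a_i=\gamma(t_i)$ as above, then the values and first derivatives of $\gamma(t)^4$ at the $t_i$ are $4n+2$ vectors in a space of dimension $4n+1$, so the sum is not direct.

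One can also check condition (ii) itself. Since $R$ is the orthogonal complement of $K$ for the standard bilinear form, $u$ lies in $L$ if and only if $\sum_i u_ik_ik_i'=0$ for all $k,k'\in K$. For $T$ and $A$ as in Theorem \ref{thm:main}, this gives the following procedure.
\begin{enumerate}
\item[S1.] Compute an $n\times r$ matrix whose rows are a basis of $K$. Its columns $g_1,\dots,g_r\in\C^n$ represent the Gale transform of $A$, and $L$ is the space of linear relations among $g_1^2,\dots,g_r^2$.
\item[S2.] Compute $\dim\langle g_1^2,\dots,g_r^2\rangle$. The tensor $T$ is identifiable if and only if this dimension is at least $2n$.
\end{enumerate}

\subsection{Examples}
We close with two cases in which $L$ is easy to describe.

\smallskip
\noindent\textit{Points on a rational normal curve.}
Let $a_i=\gamma(t_i)$ and $P=\prod_i(t-t_i)$. The entries of $\gamma(t)^2$ have degree at most $2n$, so Lagrange interpolation gives
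\[
\frac{\gamma(t)^2}{P(t)}=\sum_{i=1}^{r}\frac{a_i^2}{(t-t_i)P'(t_i)}.
\]
As $t$ varies, the vector of denominators on the right moves along a line, which spans $L$. Section \ref{sec:curve} reconstructs this formula without knowing the curve in advance.

\smallskip
\noindent\textit{Seven points in $\Pj^3$.}
Here the seven matrices $g_i^2$ lie in a space of dimension $6$, so $L\neq0$. Seven general points do not lie on a twisted cubic, so for them $\dim L=1$, and \eqref{eq:X} produces the eighth base point of the net of quadrics through $A$. A single extra base point thus does not force a curve, which is why Proposition \ref{prop:cat} has to provide two.

\end{document}
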